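\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Uniqueness and nondegeneracy for Emden's equation on unbounded L-shaped and V-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dirichlet problem for $-\Delta u=|u|^p$ on a planar strip with one bend has exactly one non-trivial solution of finite energy, for every $p>1$ and every opening angle. This solution is symmetric and nondegenerate, has Morse index one and a single critical point, and decays exponentially. For $p=3$ and a right angle, Pacella, Plum and R\"utters obtained a nondegenerate solution by computer assistance; it is therefore the only one. Our proof is purely analytic.
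\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{bvp}
\left\{\begin{array}{rcll}
-\Delta u&=&|u|^p&\text{in }\Omega\\
u&=&0&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
with $p>1$, posed on the V-shaped domain of width $1$ and opening angle $2\theta$,
\[
\Omega=\{(x,y)\in\R^2:\ 0<y\sin\theta-|x|\cos\theta<1\},\qquad 0<\theta<\tfrac\pi2 .
\]
For $\theta=\pi/4$ this is the unbounded L-shaped domain.

One reason to study \eqref{bvp} comes from expanding tubular domains. Around smooth manifolds, multibump solutions have been built from solutions in a straight cylinder \cite{DY,ACP}. Near a corner of the tube, the limit problem is \eqref{bvp} instead, and a gluing construction calls for a solution which is nondegenerate and decays fast. With this in view, Pacella, Plum and R\"utters \cite{PPR} treated the case $p=3$, $\theta=\pi/4$. They proved by computer assistance that a numerical approximation lies close to a symmetric exact solution, which is nondegenerate, has Morse index one and decays exponentially. Their verification concerns one exponent and one angle, and does not exclude further solutions.

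Least-energy solutions in domains with cylindrical ends and in bent strips have also been obtained variationally \cite{KST,Sh}, and we claim no novelty for existence as such. Uniqueness is more delicate. For bounded planar domains which are symmetric and convex in two orthogonal directions it was proved in \cite{Da,DGP}. Lin \cite{Lin} proved uniqueness of the least-energy solution in smooth strictly convex planar domains. Very recently, Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT} proved uniqueness among all positive solutions in bounded convex planar domains (smooth ones in \cite{CLPZZ}). Without convexity, uniqueness fails in general \cite{Da}. Our domain is unbounded and has a re-entrant corner. It is not even convex in the direction orthogonal to its axis, so that the usual moving plane method does not give symmetry.

Here we show that \eqref{bvp} has exactly one non-trivial solution for all $p$ and $\theta$, and that this solution is nondegenerate. No assumption on symmetry, energy level or Morse index is made.

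The uniqueness proof has three stages. First we map $\Omega$ conformally onto a strip and fold the strip along its midline. This turns the equation into a cooperative system with coefficients of the right monotonicity, and moving planes \cite{GNN,Tr}, in the integral form of \cite{Te}, show that every solution is symmetric. Next we prove that $u^{-(p-1)/2}$ is strictly convex along the axis. For this we compare the Hessian of $u$ with those of rescaled solutions on a long ellipse. This device is due to G\'alvez and Mira \cite{GM,Mi}, and it was applied to Emden's equation in \cite{CLPZZ,BCDT}. There the comparison domain is chosen so that the two Hessians agree identically. That is impossible for our domain, and we show instead that they agree at exactly one point, whatever the ellipse. Finally, we slide rescaled copies of one solution along the axis and examine how they can touch another solution. Nondegeneracy then follows by an adaptation of Lin's nodal domain argument \cite{Lin}.

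The main theorem is stated in Section 2. Section 3 gives a short existence proof, and Sections 4, 5 and 6 contain the three stages just described. Nondegeneracy is proved in Section 7. The asymptotic expansions used throughout are derived, independently of the rest, in Section 8.

\section{Existence and Uniqueness Theorem}

We put $\beta=2/(p-1)$ and $d=1/\sin\theta$. The corners of $\Omega$ are $P_0=(0,0)$ and $P_1=(0,d)$, with interior angles $\omega_0=2\theta$ and $\omega_1=2\pi-2\theta$. The numbers $k_j=\pi/\omega_j$ satisfy $\frac12<k_1<1<k_0$. The component $\Gamma_j$ of $\partial\Omega$ containing $P_j$ consists of two rays. We call $\{x=0\}$ the axis and write $D=\Omega\cap\{x>0\}$.

By a \emph{solution} we mean a non-trivial weak solution $u\in H_0^1(\Omega)$ of \eqref{bvp}. By the maximum principle and elliptic regularity, $u$ is positive and real analytic in $\Omega$, continuous on $\overline\Omega$, of class $C^2$ up to the open rays, and tends to $0$ at infinity. By Hopf's lemma, $\nabla u\ne0$ on the open rays. The linearization at $u$ is $L_u=-\Delta-pu^{p-1}$. The equation is invariant under translations and under the scaling $u\mapsto\lambda^\beta u(\lambda\,\cdot)$.

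\begin{theorem}\label{main}
For every $p>1$ and $\theta\in(0,\pi/2)$, problem \eqref{bvp} has exactly one solution $u$. It has the following properties.
\begin{itemize}
\item[\rm(a)] $u$ is even in $x$ and has exactly one critical point in $\Omega$, which lies on the segment $P_0P_1$. The function $y\mapsto u(0,y)^{-(p-1)/2}$ has positive second derivative on $(0,d)$.
\item[\rm(b)] $u$ has Morse index one, and $L_u:H_0^1(\Omega)\to H^{-1}(\Omega)$ is an isomorphism.
\item[\rm(c)] $u$ decays exponentially, as described by \eqref{end} below.
\end{itemize}
\end{theorem}

Near $P_j$ we use polar coordinates $(r,\varphi)$ with $0<\varphi<\omega_j$. In each arm we use positively oriented Cartesian coordinates $(\xi,\eta)$ with $0<\eta<1$ and $\xi\to+\infty$ along the arm.

\begin{lemma}\label{asym}
Let $u$ be a solution. There are positive constants $\delta,c_0,c_1$, and a positive constant $c$ for each arm, such that
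\begin{align}
u&=c_jr^{k_j}\sin k_j\varphi+O(r^{k_j+\delta})&&\text{as }r\to0,\label{corner}\\
u&=c\,e^{-\pi\xi}\sin\pi\eta+O(e^{-(\pi+\delta)\xi})&&\text{as }\xi\to\infty.\label{end}
\end{align}
These expansions may be differentiated twice. They also hold, with real coefficients, for every $\phi\in H_0^1(\Omega)$ with $L_u\phi=0$.
\end{lemma}

We denote by $\Omega_\eps$ the bounded domain obtained from $\Omega$ by removing the discs of radius $\eps$ about the corners and the parts $\xi\ge1/\eps$ of the arms. Integrate the divergence-free field $u_y\nabla u+\big(\frac{u^{p+1}}{p+1}-\frac12|\nabla u|^2\big)(0,1)$ over $\partial\Omega_\eps$ and let $\eps\to0$. The arcs contribute $O(\eps^{2k_j-1})\to0$, and we obtain the Rellich identity
\begin{equation}\label{flux}
\cF(u):=\int_{\Gamma_0}|\nabla u|^2=\int_{\Gamma_1}|\nabla u|^2\in(0,\infty).
\end{equation}

For a domain $E$ let $\cS(E)$ be the infimum of $\|\nabla w\|_{L^2}^2/\|w\|_{L^{p+1}}^2$ over $H_0^1(E)\setminus\{0\}$. A \emph{least-energy solution} on $E$ is a positive minimizer, normalized to solve $-\Delta w=w^p$. We shall use the following known result for ellipses.

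\begin{theorem}\label{lin}
Let $E\subset\R^2$ be a smooth bounded convex domain with positively curved boundary. Then $E$ has exactly one least-energy solution $V$, and the Hessian of $V^{-1/\beta}$ is positive definite in $E$.
\end{theorem}

Uniqueness and convexity are \cite[Theorems 1 and 2]{Lin}. Definiteness follows from the constant rank theorem; see \cite[Theorem 3.8]{BCDT} or \cite[Section 2]{CLPZZ}.

\begin{remark}
\begin{itemize}
\item[(i)] The solution enclosed in \cite{PPR} is the solution of Theorem \ref{main} for $p=3$, $\theta=\pi/4$. In particular it has least energy.
\item[(ii)] The proof of Lemma \ref{asym} applies to any positive classical solution $u\in C(\overline\Omega)$ tending to $0$ at infinity, and shows that $u\in H_0^1(\Omega)$. So uniqueness holds in this class too.
\item[(iii)] The range of angles is optimal: for $\theta=\pi/2$, translations destroy both uniqueness and nondegeneracy.
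\end{itemize}
\end{remark}

\section{Construction of a least-energy solution}

\begin{proposition}\label{exist}
$\Omega$ has a least-energy solution.
\end{proposition}

\begin{proof}
Let $\kappa=2/(p+1)<1$ and let $\Pi=\{0<y\sin\theta-x\cos\theta<1\}$, so that $\Pi\cap\{x>0\}=D$. Consider a minimizing sequence for $\cS(E)$, where $E=\Pi$ or $E=\Omega$, with $\|w_n\|_{L^{p+1}}=1$ and $w_n\rightharpoonup w$. Put $M=\int|w|^{p+1}$. Since $w_n-w\to0$ locally in $L^2$ and $L^{p+1}$, a cut-off moves $w_n-w$ into the two arms, each of which lies in a copy of $\Pi$. With the Brezis--Lieb lemma \cite{BL} this gives
\begin{equation}\label{split}
\cS(E)\ge\cS(E)M^\kappa+\cS(\Pi)(1-M)^\kappa .
\end{equation}
For $E=\Pi$, summing Sobolev's inequality over unit squares shows that $M>0$ after suitable translations. Then \eqref{split} forces $M=1$, so $\Pi$ has a least-energy solution $U$. For $E=\Omega$, \eqref{split} forces $M=1$ provided that $\cS(\Omega)<\cS(\Pi)$.

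To prove this inequality, translate $U$ along $\Pi$ so that $D$ carries half of $\int U^{p+1}$. After a point reflection of $\Pi$, if necessary, $D$ carries at most half of $\int|\nabla U|^2$. Then $U(|x|,y)\in H_0^1(\Omega)$ has quotient at most $\cS(\Pi)$. If $\cS(\Omega)\ge\cS(\Pi)$, this function is a minimizer, hence analytic in $\Omega$, and so it equals $U$ on the connected set $\Omega\cap\Pi$. This is absurd, because it vanishes on the left ray of $\Gamma_0$, whose initial part lies inside $\Pi$.
\end{proof}

\section{Symmetry and a spectral bound on the half domain}

\begin{proposition}\label{sym}
Every solution $u$ is even in $x$ and has no critical point off the axis. Moreover
\begin{equation}\label{stable}
\int_D|\nabla\psi|^2>p\int_Du^{p-1}\psi^2\qquad\text{for all }\psi\in H_0^1(D)\setminus\{0\}.
\end{equation}
\end{proposition}

Let $\Sigma=\{\zeta=s+it:\ 0<t<\pi\}$ and $\alpha=1-2\theta/\pi\in(0,1)$. The Schwarz--Christoffel map given by
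\[
\Phi(0)=0,\qquad \Phi'(\zeta)=\frac1\pi\Big(i\coth\frac\zeta2\Big)^{\alpha}
=\frac1\pi\Big(\frac{\sin t+i\sinh s}{\cosh s-\cos t}\Big)^\alpha
\]
takes $\Sigma$ conformally onto $\Omega$, with $\Phi(i\pi)=P_1$. It turns the reflection $s\mapsto-s$ into $x\mapsto-x$. The function $v=u\circ\Phi\in H_0^1(\Sigma)$ solves
\[
-\Delta v=Wv^p,\qquad W=\frac1{\pi^2}\Big(\frac{\cosh s+\cos t}{\cosh s-\cos t}\Big)^\alpha .
\]
By \eqref{corner}, $v=O(|\zeta|)$ at the origin. Hence $Wv^p\in L^2(\Sigma)$ and $v\in H^2(\Sigma)$.

Write $w^*(s,t)=w(s,\pi-t)$ and $T=\{0<t<\pi/2\}$. The weight $W$ is strictly decreasing in $t$, and
\begin{equation}\label{weight}
WW^*=\pi^{-4},\qquad |W_s|\le 2W/|s| .
\end{equation}
In $T$ we have $W>W^*$, and $W$ is strictly decreasing in $|s|$. In the other half of $\Sigma$ it increases with $|s|$, which is why we fold the strip.

\begin{proof}[Proof of Proposition \ref{sym}]
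\emph{Step 1: reflection in $t$.}
For $\mu\in[\pi/2,\pi)$ let $v^\mu(s,t)=v(s,2\mu-t)$ and $w=(v-v^\mu)^+$ on $\{\mu<t<\pi\}$. There $W<W^\mu$ and $W\le1$. Testing with $w$ and using the inequalities of H\"older and Sobolev, we get
\[
\int|\nabla w|^2\le p\int v^{p-1}w^2\le C\Big(\int_{\{w>0\}}v^{p+1}\Big)^{\frac{p-1}{p+1}}\int|\nabla w|^2 ,
\]
with $C$ independent of $\mu$. So $w=0$ whenever $\int_{\{w>0\}}v^{p+1}$ is below a fixed positive number. This is the case for $\mu$ near $\pi$. If $w=0$ for some $\mu$, then $v^\mu-v$ is nonnegative and strictly superharmonic, hence positive. By dominated convergence, the integral is then small for all nearby values of $\mu$. Thus the set of $\mu$ with $w=0$ is non-empty, open and closed in $[\pi/2,\pi)$. With Hopf's lemma we conclude that
\begin{equation}\label{tmono}
v>v^*\ \text{ in }T,\qquad v_t<0\ \text{ for }\pi/2\le t<\pi .
\end{equation}

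\emph{Step 2: reflection in $s$.}
In $T$ put $a=v+v^*$ and $b=v-v^*$, so that $0<b<a$. Then
\[
-\Delta a=F_+(\zeta,a,b),\quad-\Delta b=F_-(\zeta,a,b),\qquad
F_\pm=W\Big(\frac{a+b}2\Big)^p\pm W^*\Big(\frac{a-b}2\Big)^p,
\]
with $a=b=0$ for $t=0$ and $a_t=b=0$ for $t=\pi/2$. On the convex cone $\{0<b<a\}$, the partial derivatives of $F_\pm$ in $a$ and $b$ all lie in $[0,pWa^{p-1}]$. Moreover $F_\pm$ is strictly decreasing in $|s|$, since on substituting $W^*=\pi^{-4}/W$ we find
\[
\frac{\partial F_\pm}{\partial W}=\Big(\frac{a+b}2\Big)^p\mp\frac{W^*}W\Big(\frac{a-b}2\Big)^p>0 .
\]
For $\mu>0$ let $a_\mu,b_\mu$ be the reflections of $a,b$ in the line $s=\mu$. On $T_\mu=T\cap\{s>\mu\}$ put $w_1=(a-a_\mu)^+$ and $w_2=(b-b_\mu)^+$. The pair $(\min(a,a_\mu),\min(b,b_\mu))$ lies in the cone. By the monotonicity properties of $F_\pm$, each of $-\Delta(a-a_\mu)$ and $-\Delta(b-b_\mu)$ is at most
\[
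F_\pm(\zeta,a,b)-F_\pm\big(\zeta,\min(a,a_\mu),\min(b,b_\mu)\big)\le pWa^{p-1}(w_1+w_2).
\]
Testing with $w_1$ and $w_2$, respectively, gives
\[
\int_{T_\mu}\big(|\nabla w_1|^2+|\nabla w_2|^2\big)\le p\int_{T_\mu}Wa^{p-1}(w_1+w_2)^2 .
\]
Both $w_i$ vanish for $t=0$, so Sobolev's inequality applies, and $W$ is bounded on $T_{\mu_0}$ for each $\mu_0>0$. Hence, for $\mu\ge\mu_0$, we have $w_1=w_2=0$ whenever $\int_{\{w_1+w_2>0\}}a^{p+1}$ is below a positive number depending only on $\mu_0$. This holds for large $\mu$. If $w_1=w_2=0$, then $a_\mu-a$ and $b_\mu-b$ are strictly superharmonic, hence positive. As in Step 1 it follows that $w_1=w_2=0$ for all $\mu>0$.

Letting $\mu\to0$, and applying the same argument to $v(-s,t)$, we see that $a$ and $b$ are even in $s$. Hence so is $v$. By Hopf's lemma $a_s,b_s<0$ in $T_0=T\cap\{s>0\}$. In terms of $\chi=-v_s$ this says
\begin{equation}\label{smono}
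\chi>|\chi^*|\quad\text{in }T_0 .
\end{equation}
By \eqref{tmono} and \eqref{smono}, $\nabla v\neq0$ for $s\ne0$.

\emph{Step 3: the spectral bound.}
Let $\Sigma_+=\Sigma\cap\{s>0\}$ and $K=Wv^{p-1}$. The infimum $\nu$ of $\int|\nabla\psi|^2/\int K\psi^2$ over $H_0^1(\Sigma_+)$ equals the corresponding infimum on $D$ with weight $u^{p-1}$. Since $u\to0$ at infinity, it is attained at some $\psi>0$. We must show that $\nu>p$.

Replace $\psi$ by $\max(\psi,\psi^*)$ in $T_0$ and by $\min(\psi,\psi^*)$ in the other half of $\Sigma_+$. This polarization preserves the Dirichlet integral and does not decrease $\int K\psi^2$, because $K>K^*$ in $T$. So we may assume $\psi\ge\psi^*$ in $T_0$.

We have $\chi\in H_0^1(\Sigma_+)$ and $-\Delta\chi=pK\chi-W_sv^p$. The last term lies in $H^{-1}(\Sigma_+)$, by \eqref{weight} and Hardy's inequality. Test with $\psi$ and use that $W_s/W$ is odd about the midline, by \eqref{weight}:
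\[
(\nu-p)\int_{T_0}\big(K\psi\chi+K^*\psi^*\chi^*\big)=\int_{T_0}\frac{-W_s}{W}\big(Wv^p\psi-W^*(v^*)^p\psi^*\big).
\]
Both integrals are positive, by \eqref{tmono} and \eqref{smono}. Hence $\nu>p$.
\end{proof}

\section{Convexity along the axis}

For a solution $u$ we write $h(y)=u(0,y)^{-1/\beta}$, $0<y<d$.

\begin{proposition}\label{convex}
For every solution, $h''>0$ on $(0,d)$.
\end{proposition}

\subsection{Comparison with solutions on ellipses}

For $n\ge1$ let $V=V_n$ be the least-energy solution on $E_n=\{x^2+y^2/n^2<1\}$. It belongs to $C^2(\overline{E_n})$, and by Theorem \ref{lin} it is even in $x$ and in $y$. The function $V^{-1/\beta}$ has positive definite Hessian and tends to $\infty$ at $\partial E_n$. Its gradient is therefore an analytic diffeomorphism of $E_n$ onto $\R^2$. Also, the direction of $\nabla V$ maps $\partial E_n$ bijectively onto the unit circle. It follows that
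\[
(\lambda,\zeta)\mapsto(t,X)=\big(\lambda^\beta V(\zeta),\lambda^{\beta+1}\nabla V(\zeta)\big)
\]
is a continuous bijection of $(0,\infty)\times\overline{E_n}$ onto $([0,\infty)\times\R^2)\setminus\{0\}$, with analytic inverse for $t>0$. It is a homeomorphism, since $\lambda$ is comparable to $t^{1/\beta}+|X|^{1/(\beta+1)}$. Define
\[
B(t,X)=\lambda^{\beta+2}D^2V(\zeta).
\]
Every translated and rescaled copy $\widetilde V$ of $V$ satisfies $D^2\widetilde V=B(\widetilde V,\nabla\widetilde V)$. Furthermore $\operatorname{tr}B=-t^p$ and
\begin{equation}\label{Bbound}
|B(t,X)|\le C(t^p+|X|^\gamma),\qquad\gamma=\tfrac{\beta+2}{\beta+1}\in(1,2).
\end{equation}
Since $\partial E_n$ has positive curvature,
\begin{equation}\label{Bsign}
B(0,X)\tau\cdot\tau<0\qquad\text{for unit vectors }\tau\perp X .
\end{equation}

Given a solution $u$, consider the trace-free symmetric matrix $A=D^2u-B(u,\nabla u)$ and the function $Q=A_{11}-iA_{12}$. The latter is real analytic in $\Omega$ and continuous up to the open rays. Identifying $(x,y)$ with $z=x+iy$, we have for every unit vector $\tau$
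\begin{equation}\label{frame}
Q\tau^2=A\tau\cdot\tau-i\,A\tau\cdot(i\tau).
\end{equation}

\begin{lemma}\label{onezero}
For every $n\geq1$, the function $Q$ has exactly one zero in $\Omega$.
\end{lemma}

\begin{proof}
On a ray with unit tangent $\tau$ we have $u_{\tau\tau}=0$. So \eqref{Bsign} and \eqref{frame} give
\begin{equation}\label{right}
\re(Q\tau^2)>0\quad\text{on the open rays.}
\end{equation}

Let $z_0\in\Omega$ be a zero of $Q$. Let $\widetilde V$ be the copy of $V$ with the same value and gradient as $u$ at $z_0$. Then $f=u-\widetilde V$ vanishes at $z_0$ with its first and second derivatives. It does not vanish identically, since otherwise $Q\equiv0$ by analyticity, contrary to \eqref{right}. As $\Delta f=O(|f|)$, the leading Taylor term of $f$ is harmonic, say $\re\big(c(z-z_0)^l\big)$ with $l\ge3$ and $c\neq0$. From $A=D^2f+O(|f|+|\nabla f|)$ we get
\[
Q=c\,l(l-1)(z-z_0)^{l-2}+O(|z-z_0|^{l-1}).
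\]
So the zeros of $Q$ are isolated and have positive index. It remains to show that $\arg Q$ increases by $2\pi$ along the positively oriented boundary of $\Omega_\eps$, for small $\eps$.

Write the leading terms in \eqref{corner} and \eqref{end} as $\re F$, where $F$ is a constant multiple of $(z-P_j)^{k_j}$ or of $e^{-\pi(\xi+i\eta)}$. By \eqref{Bbound}, $B(u,\nabla u)$ is negligible compared with $F''$. In the arms this holds because $p,\gamma>1$. At the corners it holds because $pk_j>k_j-2$ and $\gamma(k_j-1)>k_j-2$. Thus
\begin{equation}\label{model}
Q=F''(1+o(1))\quad\text{at the corners and at infinity.}
\end{equation}
Up to errors $o(1)$ as $\eps\to0$, the increments of $\arg Q$ are as follows.
\begin{itemize}
\item The arc about $P_j$ is traversed clockwise and contributes $-(k_j-2)\omega_j=2\omega_j-\pi$. The two arcs together contribute $2\pi$.
\item Each of the two cross sections is traversed from $\eta=0$ to $\eta=1$ and contributes $-\pi$.
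\item On a ray, let $\tau$ be the direction of travel. By \eqref{right}, $\arg(Q\tau^2)$ stays in $(-\pi/2,\pi/2)$. Near either end of the ray, $F''\tau^2=-i\,\partial_\tau|F'|$. So $\arg(Q\tau^2)$ is close to $-\pi/2$ if $|F'|$ increases there, and close to $\pi/2$ if it decreases. On a ray of $\Gamma_0$, $|F'|$ tends to $0$ at both ends, as $k_0>1$, and the contribution is $\pi$. On a ray of $\Gamma_1$, $|F'|$ tends to $\infty$ at the corner and to $0$ at infinity, and the contribution is $0$.
\end{itemize}
The total is $2\pi-2\pi+2\pi=2\pi$.
\end{proof}

\subsection{Choice of the ellipse}

Let $H(y)=V_n(0,y)^{-1/\beta}$, and let $R_n(q)$ be the value of $HH''$ at the point where $H'=q$. The function $R_n$ is positive and even on $\R$.

\begin{lemma}\label{long}
For all $\eps,M>0$ there are $n\ge1$ and $q\ge M$ with $R_n(q)<(1+\eps)q^2$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $n$. As $E_1\subset E_n$, we have $\int|\nabla V_n|^2=\cS(E_n)^{(p+1)/(p-1)}\le C$. By Theorem \ref{lin} and symmetry, $V_n(x,y)\le V_n(0,y)$, and $V_n(0,y)$ decreases for $y\ge0$. Integrating $V_n(0,y)^2\le\int(\partial_xV_n)^2\,dx$ in $y$ gives $yV_n(0,y)^2\le C$. So there is a fixed $Y$ such that $V_n\le1$, and hence $-\Delta V_n\le V_n$, for $y\ge Y$.

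Since $1<\pi^2/4$, the operator $-\Delta-1$ obeys the maximum principle in $\{|x|<1\}$. It annihilates $2e^{-\kappa(y-Y)}\cos(\pi x/3)$, where $\kappa=(\pi^2/9-1)^{1/2}$. By comparison,
\[
H(y)\ge c\,e^{\kappa y/\beta}\qquad(Y\le y<n).
\]
Poincar\'e's inequality gives $\max V_n\ge1$, that is, $H(0)\le1$. Let $H'(y_M)=M$. Convexity gives $H(y_M)\le1+My_M$. Together with the exponential lower bound, this shows that $y_M$ and $H(y_M)$ are bounded.

If $R_n(q)\ge(1+\eps)q^2$ for all $q\ge M$, then $(H/H')'\le-\eps$ on $[y_M,n)$. Since $H/H'>0$ there, $n\le y_M+H(y_M)/(\eps M)\le C$. This fails for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
On the axis $u_x=u_{xy}=0$, and the point $\zeta$ defining $B(u,\nabla u)$ lies on the axis of $E_n$. Hence $Q=-A_{22}$ is real there. The quantities $H'$ and $HH''$ are invariant under the scaling, and a direct computation gives
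\[
Q(0,y)=\beta h^{-\beta-2}\big(hh''-R_n(h')\big).
\]
Suppose that $h''(y_0)\le0$. Then $Q(0,y_0)<0$ for every $n$. By \eqref{corner}, we have $h'\to-\infty$ and $hh''/h'^2\to1+\beta/k_0$ as $y\to0$. By Lemma \ref{long} with $\eps=\beta/(2k_0)$ and $M$ large, we can therefore choose $n$ and $y_1\in(0,y_0)$ with $Q(0,y_1)>0$. Finally, by \eqref{model},
\[
Q(0,y)\sim c_1k_1(1-k_1)(d-y)^{k_1-2}>0\qquad\text{as }y\to d .
\]
So $Q$ has two zeros on the axis, contrary to Lemma \ref{onezero}.
\end{proof}

\section{Uniqueness of the solution}

By Proposition \ref{convex} and \eqref{corner}, $h'$ maps $(0,d)$ increasingly onto $\R$. Let $m(q)$ be the value of $h$ at the point where $h'=q$. Then $m$ decreases for $q\le0$ and increases for $q\ge0$. From \eqref{corner} we get
\begin{equation}\label{masym}
m(q)\sim c_j^{-1/(k_j+\beta)}\big(\beta|q|/k_j\big)^{k_j/(k_j+\beta)},
\end{equation}
with $j=0$ as $q\to-\infty$ and $j=1$ as $q\to+\infty$.

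Let $\tilde u$ be a second solution, with corresponding $\tilde m$ and $\tilde c_j$. By \eqref{masym}, $\tilde m/m$ extends continuously to $[-\infty,\infty]$. Put
\[
\Lambda=\max_{[-\infty,\infty]}\tilde m/m .
\]
For $\lambda>0$ and $a\in\R$ consider the solution
\[
U(x,y)=\lambda^\beta\tilde u\big(\lambda x,\lambda(y-a)\big)\quad\text{on }\ \Omega'=\lambda^{-1}\Omega+(0,a).
\]
Its function $m_U$ equals $\tilde m/\lambda$, and its corner coefficients are $\lambda^{k_j+\beta}\tilde c_j$. Let $y_U$ be the maximum point of $U(0,\cdot)$. We extend $u$ and $U$ by zero, put $f=u-U$, and abbreviate $f(0,y)$ to $f(y)$.

The set $G=\Omega\cap\Omega'\cap\{x>0\}$, if non-empty, is convex and is bounded by a segment of the axis and two parallel rays. On each of these rays $f$ has constant sign (positive, negative or zero), the same as at the endpoint of the ray.

\begin{lemma}\label{mp}
\begin{itemize}
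\item[\rm(i)] Let $E\subset G$ be open. If $f\le0$ on $\partial E$, then $f\le0$ in $E$. The same holds for $-f$.
\item[\rm(ii)] Let $z_0\in\partial G$ with $f(z_0)=0$, and let $f<0$ on an open segment in $G$ issuing from $z_0$. Then an initial piece of this segment can be continued within $G\cap\{f<0\}$ to a simple arc ending at a point $z_1\in\partial G$ with $f(z_1)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\psi=f^+\mathbf 1_E$ lies in $H_0^1(E)\subset H_0^1(D)$ and satisfies
$\int|\nabla\psi|^2=\int(u^p-U^p)\psi\le p\int u^{p-1}\psi^2$. So $\psi=0$ by \eqref{stable}. For $-f$ use \eqref{stable} for $U$.

(ii) Let $N$ be the component of $G\cap\{f<0\}$ containing the segment. By (i), $f(z_1)<0$ at some $z_1\in\partial N$, and necessarily $z_1\in\partial G$. All points of $G$ near $z_1$ belong to $N$, so the arc exists.
\end{proof}

\begin{lemma}\label{cross}
Let $\lambda\ge\Lambda$ and $a\in\R$.
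\begin{itemize}
\item[\rm(i)] If $y_U\le y_1<y_2$ or $y_2<y_1\le y_U$, then $f(y_1)>0>f(y_2)$ is impossible. In particular, $f\le0$ between any two points of the axis at which $f<0$.
\item[\rm(ii)] If $P_j$ is also the corresponding corner of $\Omega'$, then $f\le0$ on the axis between $(0,y_U)$ and $P_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $y_U\le y_1<y_2$ and $f(y_1)>0>f(y_2)$; the other case is analogous. Increasing $\lambda$ slightly while keeping $y_U$ fixed, we may assume $m_U<m$. At the first zero $y_3$ of $f$ after $y_1$ we have $u=U>0$ and $u_y\le U_y\le0$. So the slopes $q$ of $h$ and $q_U$ of $U(0,\cdot)^{-1/\beta}$ at $y_3$ satisfy $q\ge q_U\ge0$. This gives the contradiction
\[
h(y_3)=m_U(q_U)\le m_U(q)<m(q)=h(y_3).
\]
(ii) Let $j=1$ and suppose $f(y_1)>0$ with $y_U<y_1<d$. A small upward translation of $U$ preserves these inequalities and makes $f(d)<0$, contrary to (i). The case $j=0$ is analogous.
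\end{proof}

\begin{proposition}\label{compare}
If $\Lambda>1$, then $\cF(u)\ge\Lambda^{2\beta+1}\cF(\tilde u)$.
\end{proposition}

\begin{proof}
Take $\lambda=\Lambda$. Since $\Omega'$ is narrower than $\Omega$, whenever $G\neq\emptyset$ the function $f$ is non-zero on one of the two rays. By analyticity it then vanishes on no open subset of $\Omega\cap\Omega'$.

We first show that $\Lambda$ is not attained at a finite $q$. If it were, we could choose $a$ so that $f$ and $\nabla f$ vanish at the point $z_0=(0,y_0)$ where $h'(y_0)=q$.

\emph{Case $q=0$.} Here $u(0,\cdot)$ and $U(0,\cdot)$ have the same strict maximum, attained at $y_0=y_U$. Suppose $f(y_2)<0$ for some $y_2>y_0$. After a small downward translation of $U$ we have $y_U<y_0<y_2$ and $f(y_0)>0>f(y_2)$, contrary to Lemma \ref{cross}(i). In the same way we exclude $y_2<y_0$. So $f\ge0$ on the axis, and hence on $\partial G$. By Lemma \ref{mp}(i) and symmetry, $f\ge0$ in $\Omega\cap\Omega'$. But then $f$ is superharmonic there and vanishes at $z_0$, which contradicts the strong maximum principle.

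\emph{Case $q\neq0$.} Let $q>0$, so that $y_0>y_U$; for $q<0$ interchange up and down. The leading Taylor term of $f$ at $z_0$ is harmonic and even in $x$. So it equals $c\rho^l\cos l\vartheta$ with $l\ge2$ and $c\ne0$, where $(\rho,\vartheta)$ are polar coordinates at $z_0$ and $\vartheta$ is measured from the downward direction.

If $l$ is even, $f$ has the same strict sign at two nearby points $y_0\pm\eps$. As $U_y(z_0)\ne0$, a small vertical translation of $U$ gives $f(y_0)$ the opposite sign, contrary to Lemma \ref{cross}(i). So $l$ is odd and $l\ge3$. By the same lemma $c<0$; that is, $f$ is negative just below $y_0$ and positive just above.

Near $z_0$ we now have $f>0$ in the direction $\vartheta=\pi/l$ and $f<0$ in the direction $\vartheta=2\pi/l$, and both directions point into $G$. Apply Lemma \ref{mp}(ii) to the second direction. Let $z_1'$ be $z_1$ if this point is on the axis, and otherwise the endpoint of the ray containing $z_1$. Then $f(z_1')<0$. By Lemma \ref{cross}(i), $z_1'$ lies below $z_0$ and $f\le0$ between these two points. The arc, together with the part of $\partial G$ from $z_1$ via $z_1'$ to $z_0$, bounds a domain $E\subset G$ with $f\le0$ on $\partial E$. Near $z_0$ this domain is the sector $0<\vartheta<2\pi/l$, which contains points where $f>0$. This contradicts Lemma \ref{mp}(i).

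So $\Lambda$ is attained at $q=-\infty$ or $q=+\infty$. By \eqref{masym}, $\Lambda^{k_j+\beta}\tilde c_j=c_j$ for $j=0$ or $j=1$. Choose $a$ so that $P_j$ is the corresponding corner of $\Omega'$. Then $\Omega'\subset\Omega$, the two domains share $\Gamma_j$, and
\begin{equation}\label{small}
f=O(r^{k_j+\delta})\quad\text{at }P_j .
\end{equation}
We claim that $|\nabla u|\ge|\nabla U|$ on $\Gamma_j\setminus\{P_j\}$. Suppose this fails at a point $z_0$, which by symmetry we may take on the right ray. Apply Lemma \ref{mp}(ii) to the inner normal at $z_0$. As $f\ge0$ on both rays of $\partial G$, the endpoint $z_1$ lies on the axis. By the two parts of Lemma \ref{cross}, $f\le0$ between $z_1$ and $P_j$. So $f\le0$ on the boundary of the domain enclosed by the arc and the segments $z_1P_j$ and $P_jz_0$, and hence inside it.

By symmetry, $-f$ is nonnegative, and thus superharmonic, in $\Omega\cap\{r<2r_0\}$ for some $r_0>0$. It is not identically zero. By Hopf's lemma, $-f\ge c\,r^{k_j}\sin k_j\varphi$ on the arc $r=r_0$ for some $c>0$. By the maximum principle the same holds for $r<r_0$. This contradicts \eqref{small} and proves the claim. By \eqref{flux} and scaling,
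\[
\cF(u)\ge\int_{\Gamma_j}|\nabla U|^2=\Lambda^{2\beta+1}\cF(\tilde u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of uniqueness and of Theorem \ref{main}(a)]
Name the two solutions so that $\cF(u)\le\cF(\tilde u)$. Then $\Lambda\le1$ by Proposition \ref{compare}. So Lemma \ref{cross}(ii) applies with $\lambda=1$ and $a=0$, at both corners, and gives $u\le\tilde u$ on the axis. By Lemma \ref{mp}(i) and symmetry, $u\le\tilde u$ in $\Omega$. Testing each equation with the other solution yields
\[
\int_\Omega u\tilde u\,(\tilde u^{p-1}-u^{p-1})=0,
\]
whence $u=\tilde u$. Existence is Proposition \ref{exist}, and (a) follows from Propositions \ref{sym} and \ref{convex}.
\end{proof}

\section{Nondegeneracy of the solution}

We prove Theorem \ref{main}(b). The unique solution $u$ has least energy, so the second variation of the quotient gives
\begin{equation}\label{second}
\langle L_u\psi,\psi\rangle\ge0\quad\text{for all }\psi\in H_0^1(\Omega)\text{ with }\int_\Omega u^p\psi=0 .
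\end{equation}
Since $L_uu=(1-p)u^p$, the Morse index is one. As $u\to0$ at infinity, $L_u$ is a compact perturbation of the isomorphism $-\Delta:H_0^1(\Omega)\to H^{-1}(\Omega)$. It remains to show that $L_u$ is injective.

Suppose that $L_u\phi=0$ with $\phi\in H_0^1(\Omega)\setminus\{0\}$. The odd part of $\phi$ vanishes by \eqref{stable}, so $\phi$ is even in $x$.

We first show that $\phi$ has at most two nodal domains. If it had three, a non-trivial combination $\psi$ of its restrictions to two of them would satisfy $\int u^p\psi=0$ and $\langle L_u\psi,\psi\rangle=0$. By \eqref{second}, $L_u\psi=c\,u^p$ for some constant $c$, and testing with $u$ gives $c=0$. Then $\psi$ is analytic and vanishes on the third nodal domain, a contradiction.

Next, the functions $w_j=(z-P_j)\cdot\nabla u+\beta u$ satisfy $L_uw_j=0$. They equal $0$ on the rays of $\Gamma_j$ and $\partial_\nu u$ on the rays of $\Gamma_{1-j}$, where $\nu$ is the outer normal. Apply Green's formula to $w_j$ and $\phi$ on $\Omega_\eps$. By Lemma \ref{asym} the arcs contribute $O(\eps^{2k_1-1})$ and the cross sections contribute $o(1)$. Hence
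\[
\int_{\Gamma_0}\partial_\nu u\,\partial_\nu\phi=\int_{\Gamma_1}\partial_\nu u\,\partial_\nu\phi=0 .
\]
We have $\partial_\nu u<0$, and by unique continuation $\partial_\nu\phi$ does not vanish identically on a ray. Since $\phi$ is even, $\partial_\nu\phi$ takes both signs on each of the four rays.

Choose points $z_1,z_2$ on the right ray of $\Gamma_0$, with $z_1$ nearer to $P_0$, at which $\partial_\nu\phi$ has opposite signs. Let $z_2'$ be the mirror image of $z_2$, and choose $z_3\in\Gamma_1$ at which the sign is the same as at $z_1$. The points $z_2',z_1,z_2,z_3$ are in cyclic order on the boundary, and the signs alternate. As $\{\phi>0\}$ and $\{\phi<0\}$ are connected, there are disjoint arcs in $\Omega$ joining $z_1$ to $z_3$ and $z_2$ to $z_2'$. This is impossible in a simply connected planar domain. \qed

\section{Decay at infinity and at the corners}

It remains to prove Lemma \ref{asym}, which contains Theorem \ref{main}(c).

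\begin{proof}[Proof of Lemma \ref{asym}]
Use the conformal coordinates $(\sigma,\tau)=(-k_j\log r,k_j\varphi)$ near $P_j$ and $(\sigma,\tau)=(\pi\xi,\pi\eta)$ in an arm. In both cases $w=u$ or $w=\phi$ solves $-\Delta w=bw$ in a half strip $\{\sigma>\sigma_0,\ 0<\tau<\pi\}$, vanishes on its sides, and tends to $0$ as $\sigma\to\infty$. The coefficient $b$ is $O(e^{-2\sigma/k_j})$ at a corner and $O(u^{p-1})$ in an arm. In particular $b\to0$.

For $0<\eps<1$ the function $e^{-(1-\eps)\sigma}\cos\big((1-\frac\eps2)(\tau-\frac\pi2)\big)$ is a positive supersolution for large $\sigma$, where $-\Delta-b$ obeys the maximum principle. Hence $w=O(e^{-(1-\eps)\sigma})$ for every such $\eps$. Applying this to $u$ and then to $w$, we get $bw=O(e^{-(1+2\delta)\sigma})$ for some $\delta\in(0,\frac12)$.

Now expand $w$ in the functions $\sin l\tau$. The first coefficient solves $-w_1''+w_1=O(e^{-(1+2\delta)\sigma})$, so it equals $ce^{-\sigma}+O(e^{-(1+2\delta)\sigma})$. On the orthogonal complement of $\sin\tau$ we have $-\partial_\tau^2\ge4$, so the remaining part of $w$ is $O(e^{-(1+\delta)\sigma})$ in $L^2(0,\pi)$. Local $W^{2,q}$ and Schauder estimates up to the sides then give
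\[
w=ce^{-\sigma}\sin\tau+O(e^{-(1+\delta)\sigma}),
\]
with the same bound for the first and second derivatives of the remainder. For $w=u$, Hopf's lemma and superharmonicity give $u\ge c'e^{-\sigma}\sin\tau$ with $c'>0$, whence $c>0$. Returning to the original coordinates and renaming $\delta$, we obtain \eqref{corner} and \eqref{end}.
\end{proof}

\end{document}
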